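\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[itemize]{itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\False}{\mathsf{False}}
\newcommand{\Flip}{\mathsf{Flip}}
\newcommand{\Propose}{\mathsf{Propose}}
\newcommand{\Partner}{\mathsf{Partner}}
\newcommand{\Acal}{\mathcal{A}}
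\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}

\title{A Short Proof of Perfect Sampling\\ for the (Atomic) Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Sun, and Wu (2021) showed that solutions of atomic constraint satisfaction problems can be sampled perfectly, in expected quasilinear time, under a local lemma condition. We give a short, self-contained proof of a stronger statement. If each constraint is violated with probability at most $p$ and shares variables with at most $\Delta$ constraints, then $9p\Delta^2\le1$ suffices, for any underlying product distribution. The expected running time is linear in the number of variables and constraints.

The algorithm has two ingredients:
\begin{itemize}
\item The cancellation between even and odd $2$-trees found by Liu, Wang, Yin, Zhang, and Zhou (2026). We use it as a one-rule involution.
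\item The \emph{randomness recycler} of Fill and Huber (FOCS'00). A failed step is never repaired: the algorithm gives up a few constraints and carries on.
\end{itemize}
With no repair phase, a single six-line procedure both inserts and deletes constraints, and its recursion is bounded by counting coin tosses.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{constraint satisfaction problem} (CSP) asks for values of $n$ variables that satisfy $m$ given constraints. Draw the variables independently, and suppose that each constraint fails with probability at most $p$ and shares variables with at most $\Delta$ constraints, itself included. When $\e p\Delta\le1$, the Lov\'asz local lemma~\cite{EL75} guarantees a solution, and the algorithm of Moser and Tardos~\cite{MT10} finds one. This paper is about a harder task, which is to output a solution whose law is \emph{exactly} the product distribution conditioned on all constraints holding.

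\subsection{Sampling Lov\'asz Local Lemma}

Let $k$ bound the number of variables in a constraint, and let $Q$ bound the domain sizes. A constraint is \emph{atomic} if it forbids exactly one assignment of its variables, as a clause of a CNF formula does. Unless $\mathbf{NP}=\mathbf{RP}$, efficient sampling needs a condition of the form $p\Delta^2\lesssim1$, even for $k$-CNF formulas~\cite{BGGGS19}. Here $\lesssim$ suppresses lower order factors.

Guo, Jerrum, and Liu~\cite{GJL19} gave perfect samplers for instances with extra structure. Moitra~\cite{Moi19} handled general $k$-CNF formulas approximately by marking variables, and Markov chains on marked or compressed states led to faster approximate samplers~\cite{FGYZ21,FHY21,JPV21}. He, Sun, and Wu~\cite{HSW21} made this approach perfect for atomic CSPs. Their proof combines marking, bounding chains, information percolation, and a reduction to binary domains.

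Later work does without a fixed marking. He, Wang, and Yin~\cite{HWY22} sample marginals recursively, and Wang and Yin~\cite{WY24} compare instances that differ in one constraint. In 2026, Liu, Wang, Yin, Zhang, and Zhou~\cite{LWYZZ26} reached the scale $p\Delta^2$ with a signed expansion over $2$-trees. Achlioptas~\cite{Ach26} and Jain, Mizgerd, and Pham~\cite{JMP26} built approximate samplers on it. Concurrently, Liu et al.\ obtained a perfect sampler, which they simplified in the third version of their paper. Table~\ref{tab:regime} lists these results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Method & Constraints & Condition & Output & Time\\
\hline
\cite{HSW21} & atomic & $p^{0.175}\Delta\lesssim1$ (uniform case) & perfect & near-linear\\
\cite{HWY22} & general & $p\Delta^5\lesssim1$ & perfect$^\dagger$ & near-linear\\
\cite{WY24} & atomic & $p\Delta^{2+o_Q(1)}\lesssim1$ & approximate & polynomial\\
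\cite{Ach26,JMP26} & general & $p\Delta^2\lesssim1$ & approximate & polynomial\\
\cite{LWYZZ26} & general & $4\e p\Delta^2\le1$ & perfect & near-linear\\
This paper & atomic & $9p\Delta^2\le1$ & perfect & linear\\
\hline
\end{tabular}
\caption{Samplers in the local lemma regime, with times stated for fixed $k,Q,\Delta$. The entry marked $\dagger$ assumes that conditional violation probabilities can be computed exactly.}\label{tab:regime}
\end{table}

\subsection{Results}

We prove the following from first principles.

\begin{theorem}[Theorem~\ref{thm:main}, Informal]\label{thm:informal}
For atomic CSPs with $9p\Delta^2\le1$, under any product distribution, there is a perfect sampler with expected running time $O(Q(n+km))$.
\end{theorem}

The main theorem of~\cite{HSW21} (Theorem 1.1 there, stated formally as Theorem 5.11) assumes $p^\gamma\Delta\lesssim1/c$. Here $c\ge2$ measures how far the variable distributions are from uniform, and $\gamma=\gamma(c)<1/3$. It gives expected time $O(k\Delta^3Q^2n\log(Qn))$. Since $m\le\Delta n$, Theorem~\ref{thm:informal} has a weaker hypothesis and a smaller running time. Section~\ref{sec:applications} spells out this implication, along with those for uniform distributions and hypergraph colorings.

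\paragraph*{Relation to the closest work.}
The scale $p\Delta^2$ is not new, and the contribution here is the proof. The simplest earlier argument we know is that of Liu et al.~\cite[Theorem 1.4 and Section 1.2.4]{LWYZZ26}, which is stated for uniform distributions. The central mechanism below is theirs: propose a $2$-tree with its exact weight, recursively delete the constraints around it, plant its violations, and pass to a $2$-tree of the opposite parity. After a failed attempt, their algorithm reinserts what it deleted and tries again. We simplify this in three ways.
\begin{itemize}
\item \textbf{No repair.} A failure aborts the whole recursion and keeps whichever constraints are active at that moment. Reinsertions and retries disappear from the recursion, and a short drift computation shows that the losses are affordable.
\item \textbf{One procedure.} Insertion and deletion are the two directions of one involution. They share their code and their correctness proof. The involution is checked directly, so we never derive an inclusion--exclusion expansion.
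\item \textbf{One count.} Every recursive call is a deletion, and a deletion chooses its subcalls without looking at the assignment. So one count of coin tosses, valid from every starting assignment, bounds the recursion, the losses, and the running time. No enumeration of $2$-trees is needed.
\end{itemize}
Liu et al.\ prove more in one respect. They treat general constraints given only by an evaluation oracle, and they count bit operations. We work in the setting of~\cite{HSW21}, where forbidden assignments are explicit and arithmetic has unit cost.

\paragraph*{Other borrowed ideas.}
The notion of a $2$-tree is due to Alon~\cite{Alo91}. Adding constraints one at a time follows~\cite{WY24}. Our plans (Definition~\ref{def:plan}) are, up to bookkeeping, the canonical $2$-trees of~\cite{LWYZZ26} and the skeletons of~\cite{Ach26}. Trees of opposite sign are also paired in~\cite{JMP26}. Falling back to a smaller instance after a rejection is the randomness recycler of Fill and Huber~\cite{FH00}. The truncation that ends the proof of Proposition~\ref{prop:flip} is the one in Huber's fundamental theorem of perfect simulation~\cite{Hub17}.

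\subsection{Proof Overview}

The algorithm holds a set $\Acal$ of \emph{active} constraints and a perfect sample $\sigma$ for them. It starts with $\Acal=\emptyset$. To activate a constraint $C$, we would like simply to test it. If $\sigma$ satisfies $C$, we are done. If not, it is tempting to redraw the variables of $C$ and its neighbors, and to deactivate every constraint that meets those variables.

This is slightly wrong. The constraints at distance two from $C$ were known to hold, and this biases the rest of $\sigma$. The missing outcomes are those in which one of these constraints fails too. We therefore manufacture them: with a small probability, instead of testing $C$, we clear a region and plant two violations in it. This creates some unwanted outcomes with a third violation farther out. They are handed to a larger region, which has missing outcomes of its own, and so on.

\paragraph*{Proof of Correctness.}
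The regions are indexed by \emph{plans}, each of which is even or odd. We generate every even plan together with every assignment that \emph{fits} it, all with the same relative weight. An involution passes these to the odd plans. Each odd plan thus receives all the assignments that fit it, and after its region is redrawn we have a perfect sample for the constraints outside the region. Clearing a region means deleting constraints. Deletion is the same procedure with even and odd exchanged.

\paragraph*{Proof of Efficiency.}
Plans are grown by coins of bias $O(p)$, and each head causes at most $2\Delta^2$ further tosses. So the recursion is subcritical, and on average an attempted insertion gains more constraints than it loses.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:subroutines} introduces plans and two subroutines. Section~\ref{sec:algorithm} contains the sampler and its analysis. Section~\ref{sec:applications} recovers the theorems of~\cite{HSW21}.

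\section{Preliminaries}\label{sec:prelim}

\paragraph*{Constraint Satisfaction Problems.}
An instance is $\Phi=(V,(\Omega_v,\Dcal_v)_{v\in V},\Ccal)$, where $|V|=n$, $|\Ccal|=m\ge1$, and $\Dcal_v$ is a distribution with finite support $\Omega_v$. For an assignment $\tau$ of $U\subseteq V$, write $\Dcal(\tau)=\prod_{v\in U}\Dcal_v(\tau(v))$. Each $C\in\Ccal$ has a nonempty variable set $\vbl(C)$ and forbids one assignment $\sigma_\False^C$ of that set. We say that $C$ \emph{meets} $U$ if $\vbl(C)\cap U\ne\emptyset$. Put $p_C=\Dcal(\sigma_\False^C)$ and
\[
p=\max_Cp_C,\quad k=\max_C|\vbl(C)|,\quad Q=\max_v|\Omega_v|,\quad
\Delta=\max_C|\{B\in\Ccal: B\text{ meets }\vbl(C)\}|.
\]
A variable lies in at most $\Delta$ constraints, so $m\le\Delta n$.

For $\Acal\subseteq\Ccal$, let $Z(\Acal)$ be the probability that a sample from $\prod_v\Dcal_v$ satisfies $\Acal$, and let $\mu^\Acal$ be the product distribution conditioned on this event. The target is $\mu^\Ccal$. We write $\Acal+C$, $\Acal-C$, and $\Acal\oplus C$ for the union, difference, and symmetric difference with $\{C\}$.

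A \emph{step} is an arithmetic operation, a memory access, a biased coin toss, a uniform choice of an array index, or a draw from some $\Dcal_v$. As in~\cite{HSW21}, a draw takes time $O(Q)$. The other steps take constant time.

\paragraph*{Lov\'asz Local Lemma.}
Through the end of Section~\ref{sec:algorithm} we assume $9p\Delta^2\le1$, and we set $\eps=3p/2$ and $\theta=1-\eps$. Bernoulli's inequality gives $\theta^{2\Delta^2}\ge1-2\Delta^2\eps\ge2/3$. Hence
\begin{equation}\label{eq:parameters}
\Delta^2\eps\le1/6\qquad\text{and}\qquad p\le\eps\,\theta^{2\Delta^2}.
\end{equation}
We need the local lemma in the following form, and we include its usual proof.

\begin{lemma}[\cite{EL75}]\label{lem:lll}
$Z(\Scal+C)\ge\theta Z(\Scal)$ for all $\Scal\subseteq\Ccal$ and $C\in\Ccal\setminus\Scal$. In particular, every $\mu^\Acal$ is defined.
\end{lemma}
\begin{proof}
Induct on $|\Scal|$. Let $\Scal'$ consist of the constraints of $\Scal$ that do not meet $\vbl(C)$. Adding the others back one at a time gives $Z(\Scal)\ge\theta^\Delta Z(\Scal')$. So $Z(\Scal)-Z(\Scal+C)\le pZ(\Scal')\le\eps Z(\Scal)$ by~\eqref{eq:parameters}.
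\end{proof}

\section{Useful Subroutines}\label{sec:subroutines}

Throughout this section, fix $\Scal\subseteq\Ccal$ and $C\in\Ccal\setminus\Scal$.

\begin{definition}[Plans]\label{def:plan}
An \emph{exploration} of $(\Scal,C)$ maintains a set $\Rcal$ of \emph{remaining} constraints, initially $\Scal+C$, and a set $U$ of variables, initially empty. It first examines $C$. Then, as long as some member of $\Rcal$ meets $U$, it examines one such member, chosen in first-in first-out order with ties broken by a fixed rule. To \emph{examine} $B$ is to remove it from $\Rcal$ and make one of two decisions.
\begin{itemize}
\item \emph{Skip} $B$: do nothing more.
\item \emph{Take} $B$: remove from $\Rcal$ all constraints that meet $\vbl(B)$, and call them \emph{absorbed}. Add to $U$ the variables of $B$ and of these constraints.
\end{itemize}
A complete sequence of decisions is a \emph{plan} $P$. Its final sets are $\Rcal(P)$ and $U(P)$, and its \emph{parity} is that of the number of taken constraints.

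The plan that skips $C$ is denoted $O_\Scal$. It is even, with $\Rcal(O_\Scal)=\Scal$ and $U(O_\Scal)=\emptyset$. We add one extra plan $O_{\Scal+C}$, which examines nothing. It has $\Rcal(O_{\Scal+C})=\Scal+C$ and $U(O_{\Scal+C})=\emptyset$, and we declare it \emph{odd}. These two plans are \emph{trivial}. All other plans take $C$.

An assignment of $V$ \emph{fits} $P$ if it violates the taken constraints, satisfies the absorbed constraints, and satisfies $\Rcal(P)$.
\end{definition}

\begin{fact}\label{fct:plan}
The following hold for a plan $P$ that takes $t$ constraints.
\begin{itemize}
\item[(1)] The taken constraints have pairwise disjoint variable sets.
\item[(2)] Taken and absorbed constraints have all their variables in $U(P)$. No member of $\Rcal(P)$ meets $U(P)$.
\item[(3)] We have $|U(P)|\le k\Delta t$, and if $t\ge1$ then $|(\Scal+C)\setminus\Rcal(P)|\le\Delta^2t$. At any moment, the number of constraints examined after $C$ is at most $\Delta^2$ times the number taken so far.
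\end{itemize}
\end{fact}
\begin{proof}
Items (1) and (2) are built into the definition. For Item (3), a take adds the variables of at most $\Delta$ constraints to $U$, and at most $\Delta^2$ constraints meet these variables. If $t\ge1$, every constraint that leaves $\Rcal$ meets $U(P)$. A constraint examined after $C$ already meets $U$ when it is examined.
\end{proof}

\subsection{A \textsf{Partner} Subroutine}

Let $\sigma$ fit $P$. The plan $\Partner(P,\sigma)$ is given by one rule.
\begin{quote}
Find the last constraint examined in $P$ that $\sigma$ violates. Keep the earlier decisions, reverse the decision on this constraint, and skip everything afterwards.
\end{quote}
If there is no such constraint, then $P$ is trivial, and we let $\Partner(P,\sigma)$ be the other trivial plan.

\begin{lemma}\label{lem:partner}
For every $\sigma$, the map $P\mapsto\Partner(P,\sigma)$ is an involution on the plans that $\sigma$ fits, and it reverses parity.
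\end{lemma}
\begin{proof}
If $\sigma$ satisfies $\Scal+C$, it fits exactly the two trivial plans, and the map exchanges them.

Otherwise, let $\sigma$ fit $P$. Some constraint of $\Scal+C$ is violated, and it is neither absorbed nor remaining, so it was examined. Let $B$ be the last examined constraint that is violated. Let $\Rcal^*$ be the value of $\Rcal$ just after $B$ is removed and before the decision on $B$. In $P$, each member of $\Rcal^*$ is absorbed, remains, or is examined after $B$. Hence \emph{$\sigma$ satisfies all of $\Rcal^*$}. In particular, $P$ skips everything after $B$.

Now let $P'=\Partner(P,\sigma)$. It agrees with $P$ before $B$. From then on it can take only $B$, which is violated. Every other constraint that it then absorbs, examines, or leaves remaining lies in $\Rcal^*$. So $\sigma$ fits $P'$, and $B$ is again the last violated constraint examined. Therefore $\Partner(P',\sigma)=P$. The two plans take the same constraints except for $B$, so their parities differ.
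\end{proof}

\subsection{A \textsf{Propose} Subroutine}

Let $\Acal$ be either $\Scal$ or $\Scal+C$. Algorithm~\ref{alg:propose} picks a plan with the parity of $O_\Acal$, together with values to plant in its region.

\begin{algorithm}[ht]
\caption{The $\Propose(\Acal,C)$ subroutine}\label{alg:propose}
\DontPrintSemicolon
\LinesNumbered
Explore $(\Acal-C,C)$, taking each examined constraint independently with probability $\eps$. Let $P$ be the resulting plan, with $t$ takes and $s$ skips, and let $r=|\Acal\setminus\Rcal(P)|$\;
\lIf{$t=0$}{\Return $O_\Acal$ and the empty assignment}
Define $\tau$ on $U(P)$: copy $\sigma_\False^B$ for each taken $B$, and draw every other $\tau(v)$ from $\Dcal_v$\;
\lIf{$P$ and $O_\Acal$ differ in parity, or $\tau$ violates an absorbed constraint}{\Return $\bot$}
\Return $(P,\tau)$ with probability $q=\theta^{1-r-s}\prod_{B\text{ taken}}(p_B/\eps)$, and $\bot$ otherwise\;
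\end{algorithm}

\begin{lemma}\label{lem:propose}
Let $P$ be a plan with the parity of $O_\Acal$. Let $\tau$ be an assignment of $U(P)$ that violates the taken constraints and satisfies the absorbed ones. Then $\Propose(\Acal,C)$ returns $(P,\tau)$ with probability exactly
\[
\theta^{1-r}\,\Dcal(\tau),\qquad\text{where } r=|\Acal\setminus\Rcal(P)|.
\]
It returns no other pairs.
\end{lemma}
\begin{proof}
The plan $O_\Acal$ has $r=0$ and is returned with probability $\theta$. Now let $t\ge1$. By Fact~\ref{fct:plan}(3) we have $r,s\le\Delta^2t$. So \eqref{eq:parameters} gives $q\le\bigl(p/(\eps\theta^{2\Delta^2})\bigr)^t\le1$, and \textsf{Line 5} is well defined. \textsf{Line 1} produces $P$ with probability $\eps^t\theta^s$. By Fact~\ref{fct:plan}(1), \textsf{Line 3} produces $\tau$ with probability $\Dcal(\tau)/\prod_{B\text{ taken}}p_B$. Multiplying these two probabilities by $q$ gives the claim.
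\end{proof}

\section{The \textsf{RecyclingSampler} Algorithm}\label{sec:algorithm}

The sampler is Algorithm~\ref{alg:main}. The pair $(\Acal,\sigma)$ is global, and $\Flip$ modifies it.

\begin{algorithm}[ht]
\caption{The \textsf{RecyclingSampler} algorithm}\label{alg:main}
\DontPrintSemicolon
\LinesNumbered
Set $\Acal\gets\emptyset$ and draw $\sigma\sim\prod_{v\in V}\Dcal_v$\;
\lWhile{$\Acal\ne\Ccal$}{choose $C$ uniformly from $\Ccal\setminus\Acal$ and call $\Flip(C)$}
\Return $\sigma$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\Phi$ be an atomic CSP with $9p\Delta^2\le1$. Then \textsf{RecyclingSampler} has the following properties.
\begin{itemize}
\item \textsc{Correctness.} It stops with probability one, and its output has law $\mu^\Ccal$.
\item \textsc{Efficiency.} It takes $O(n+km)$ steps in expectation, and hence expected time $O(Q(n+km))$.
\end{itemize}
\end{theorem}

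\subsection{The \textsf{Flip} Subroutine}

The call $\Flip(C)$ tries to insert $C$ if $C\notin\Acal$, and to delete it if $C\in\Acal$. In Algorithm~\ref{alg:flip}, both plans refer to $(\Acal-C,C)$ for the value of $\Acal$ on entry. The list in \textsf{Line 2} is fixed before the loop begins, in the order in which its members left $\Rcal$.

\begin{algorithm}[ht]
\caption{The $\Flip(C)$ subroutine}\label{alg:flip}
\DontPrintSemicolon
\LinesNumbered
$(P,\tau)\gets\Propose(\Acal,C)$, and \Return $\False$ if the result is $\bot$\;
\lForEach{$B\in\Acal\setminus\Rcal(P)$}{call $\Flip(B)$, and \Return $\False$ if it returns $\False$}
Overwrite $\sigma$ on $U(P)$ with $\tau$\;
$P'\gets\Partner(P,\sigma)$\;
Set $\Acal\gets\Rcal(P')$, and redraw $\sigma(v)\sim\Dcal_v$ independently for all $v\in U(P')$\;
\Return $\True$ if $P'$ is trivial, and $\False$ otherwise\;
\end{algorithm}

A call that starts with $\sigma$ satisfying $\Acal$ also ends that way, and if it returns $\True$ it has replaced $\Acal$ by $\Acal\oplus C$. Indeed, by induction on the recursion, after \textsf{Line 2} the active set is $\Rcal(P)$ and $\sigma$ satisfies it. By Fact~\ref{fct:plan}(2), $\sigma$ fits $P$ after \textsf{Line 3}. It therefore fits $P'$, and it still satisfies $\Rcal(P')$ after \textsf{Line 5}. Finally, the only trivial plan with the parity of $P'$ is $O_{\Acal\oplus C}$. Note also that all recursive calls are deletions.

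\subsubsection{The Size of the Recursion}

For a call of $\Flip$, let $N$ be the number of heads (takes) in \textsf{Line 1} of $\Propose$, summed over the call and all its descendants. Let $F$ be the indicator that the call returns $\False$.

\begin{proposition}\label{prop:recursion}
The following hold for $\Flip(C)$ started from any $\Acal$ and any $\sigma$ satisfying $\Acal$.
\begin{itemize}
\item[(1)] It stops with probability one, and $\E[N]\le3\eps/2$.
\item[(2)] If it returns $\False$, then $|\Acal|$ has dropped by at most $\Delta^2(N+1)$.
\item[(3)] It takes $O(k+k\Delta^2(N+F))$ steps.
\end{itemize}
\end{proposition}
\begin{proof}
We first prove Item (1). By Fact~\ref{fct:plan}(3), each head pays for at most $\Delta^2$ later tosses in its own exploration, and for the first tosses of at most $\Delta^2$ recursive calls. This accounts for every toss except the very first. Stop the run after $j$ tosses if it has not already ended, and let $M_j$ and $N_j$ be the numbers of tosses and heads. Then $M_j\le1+2\Delta^2N_j$. Each toss is a fresh coin of bias $\eps$, so
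\[
\E[N_j]=\eps\,\E[M_j]\le\eps+\E[N_j]/3
\]
by~\eqref{eq:parameters}. Letting $j\to\infty$ gives $\E[N]\le3\eps/2$. Thus the number of tosses, and with it the number of calls, is finite almost surely.

For Item (2), induct on the recursion, and let $t$ be the number of heads in the call's own exploration. A failure in \textsf{Line 1} loses nothing. A failure in \textsf{Line 2} loses at most $\Delta^2t$ constraints before the failing subcall, and at most $\Delta^2(N-t+1)$ inside it. A failure in \textsf{Line 6} leaves $\Rcal(P')$ active, where $P'$ is nontrivial and takes at most $t+1$ constraints. So it loses at most $\Delta^2(t+1)$.

For Item (3), store $\Acal$ as a bit array, and store for each variable the list of the at most $\Delta$ constraints containing it. An exploration marks the constraints it removes, scans the list of each variable entering $U$, and clears its marks at the end. \textsf{Line 4} replays the exploration on $\Scal+C$, which is the current active set together with the recorded removals. By Fact~\ref{fct:plan}(3), a call with $t\ge1$ therefore spends $O(k\Delta^2t)$ steps outside its subcalls. A deletion with $t=0$ takes $O(1)$ steps, and there are at most $1+\Delta^2N$ calls. An insertion with $t=0$ occurs only at the top. It takes $O(k)$ steps to evaluate $C$, and $O(k\Delta^2)$ more if $C$ is violated, in which case $F=1$.
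\end{proof}

\subsubsection{The Distribution after \textsf{Flip}}

\begin{proposition}\label{prop:flip}
The following hold for $\Flip(C)$ started with active set $\Acal$ and $\sigma\sim\mu^\Acal$.
\begin{itemize}
\item[(1)] It returns $\True$ with probability $\theta Z(\Acal\oplus C)/Z(\Acal)$.
\item[(2)] Given the returned value and the final active set $\Acal'$, the final assignment has law $\mu^{\Acal'}$.
\end{itemize}
\end{proposition}
\begin{proof}
Assume for the moment that the recursive calls satisfy Items (1) and (2). In this proof $\Acal$ always denotes the initial active set.

$\Propose$ does not read $\sigma$, so an exit in \textsf{Line 1} leaves $\sigma\sim\mu^\Acal$. Condition instead on a proposal $(P,\tau)$, and let $r=|\Acal\setminus\Rcal(P)|$. By Item (2), each subcall in \textsf{Line 2} starts from a perfect sample for the current active set, and an exit in \textsf{Line 2} leaves one. By Item (1), the probability that all $r$ subcalls succeed telescopes to $\theta^rZ(\Rcal(P))/Z(\Acal)$. In that case $\sigma\sim\mu^{\Rcal(P)}$.

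Now let $P$ be any plan with the parity of $O_\Acal$, and let $\xi$ fit $P$. Write $\xi_{\mathrm{in}}$ and $\xi_{\mathrm{out}}$ for its restrictions to $U(P)$ and to $V\setminus U(P)$. No member of $\Rcal(P)$ meets $U(P)$, so a sample from $\mu^{\Rcal(P)}$ agrees with $\xi_{\mathrm{out}}$ with probability $\Dcal(\xi_{\mathrm{out}})/Z(\Rcal(P))$. By Lemma~\ref{lem:propose}, the probability of reaching \textsf{Line 4} with plan $P$ and $\sigma=\xi$ is
\begin{equation}\label{eq:key}
\theta^{1-r}\Dcal(\xi_{\mathrm{in}})\cdot\frac{\theta^rZ(\Rcal(P))}{Z(\Acal)}\cdot\frac{\Dcal(\xi_{\mathrm{out}})}{Z(\Rcal(P))}
=\frac{\theta\,\Dcal(\xi)}{Z(\Acal)}.
\end{equation}
The right side does not depend on $P$. So by Lemma~\ref{lem:partner}, it is also the probability of reaching \textsf{Line 5} with plan $P'$ and $\sigma=\xi$, for every $P'$ of the opposite parity and every $\xi$ that fits $P'$.

Given $P'$, then, $\sigma$ has the product distribution conditioned on fitting $P'$. By Fact~\ref{fct:plan}(2), fitting $P'$ is the conjunction of a condition on $U(P')$ and of the condition that $\Rcal(P')$ holds, which involves only the other variables. Redrawing $U(P')$ therefore yields $\mu^{\Rcal(P')}$. Every way of exiting has now been shown to leave a perfect sample, which proves Item (2). For Item (1), take $P'=O_{\Acal\oplus C}$ and sum~\eqref{eq:key} over all $\xi$ that satisfy $\Acal\oplus C$.

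It remains to remove the assumption on the recursive calls. Define an ideal procedure $\Flip_0(C)$ as follows. With probability $\theta Z(\Acal\oplus C)/Z(\Acal)$, which is at most $1$ by Lemma~\ref{lem:lll}, it activates exactly $\Acal\oplus C$, draws a fresh $\sigma\sim\mu^{\Acal\oplus C}$, and returns $\True$. Otherwise it changes nothing and returns $\False$. Let $\Flip_{h+1}$ be Algorithm~\ref{alg:flip} with $\Flip_h$ used in \textsf{Line 2}. The procedure $\Flip_0$ satisfies Items (1) and (2), so every $\Flip_h$ does by the argument above. With shared randomness, $\Flip$ and $\Flip_h$ agree unless the recursion of $\Flip$ reaches depth $h$. By Proposition~\ref{prop:recursion}(1), the probability of this tends to $0$ as $h\to\infty$. There are finitely many outcomes, so both items pass to the limit.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
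Let $(\Acal_j,\sigma_j)$ be the state after $j$ iterations of Algorithm~\ref{alg:main}, frozen once $\Acal_j=\Ccal$. The constraint $C$ is chosen using only $\Acal_j$ and fresh randomness. So Proposition~\ref{prop:flip}(2) and induction show that
\begin{equation}\label{eq:invariant}
\text{given $\Acal_j$, the assignment $\sigma_j$ has law $\mu^{\Acal_j}$.}
\end{equation}

Condition on $\Acal_j\ne\Ccal$ and on the next $C$. By Proposition~\ref{prop:flip}(1) and Lemma~\ref{lem:lll}, the insertion succeeds with probability at least $\theta^2\ge1-2\eps$. Together with Proposition~\ref{prop:recursion}(1) and~\eqref{eq:parameters}, this gives
\begin{equation}\label{eq:loss}
\Delta^2\,\E[N+F]\le\Delta^2(3\eps/2+2\eps)\le7/12.
\end{equation}
A success gains one constraint. By Proposition~\ref{prop:recursion}(2), a failure loses at most $\Delta^2(N+F)$. Since $\eps\le1/6$, the expected gain is at least $1-2\eps-7/12\ge1/12$. Hence, for every $J$,
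\[
m\ge\E|\Acal_J|\ge\frac1{12}\sum_{j<J}\Pr[\Acal_j\ne\Ccal].
\]
The expected number of iterations is thus at most $12m$, and the algorithm stops almost surely. By~\eqref{eq:invariant}, its output has law $\mu^\Ccal$ conditioned on stopping within $j$ iterations. Letting $j\to\infty$ proves correctness.

By Proposition~\ref{prop:recursion}(3) and~\eqref{eq:loss}, an iteration takes $O(k)$ steps in expectation. We keep $\Ccal\setminus\Acal$ in an unordered array with position pointers, so updates and uniform choices take $O(1)$ steps each. Computing $p$, building the lists, and drawing the first $\sigma$ take $O(n+km)$ steps. The expected total is $O(n+km)$.
\end{proof}

\begin{remark}
Atomicity was used only to evaluate a constraint, to compute $p_B$, and to draw the variables of $B$ conditioned on violating $B$, each in $O(k)$ steps. The proof applies to any constraints that support these operations.
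\end{remark}

\section{Applications}\label{sec:applications}

We now derive the results of~\cite{HSW21}. Since $m\le\Delta n$, the time in Theorem~\ref{thm:main} is $O(kQ\Delta n)$, which is within each of the time bounds stated there. It remains to compare the hypotheses.

\subsection{Arbitrary Distributions}

\begin{corollary}[{The main theorem of \cite{HSW21}, Theorem 5.11 there}]\label{cor:hsw}
Let $\Phi$ be an atomic CSP. Put $c=\max\{2,\max_v\max_{q,q'\in\Omega_v}\Dcal_v(q)/\Dcal_v(q')\}$ and $L=\ln(c+1)$. For $0<\zeta\le1/3$, let
\[
\gamma=\frac{3-9\zeta+L-\sqrt{L^2+6(1-3\zeta)L}}{9}.
\]
If $p^\gamma\Delta\le0.01\zeta/c$, then $\mu^\Ccal$ can be sampled perfectly in expected time $O(kQ\Delta n)$.
\end{corollary}
\begin{proof}
The square root is at least $L$, so $\gamma\le1/3$. Hence $p^{1/2}\Delta\le p^\gamma\Delta\le1/3$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
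The statement in~\cite{HSW21} allows $\zeta\in(0,1)$. However, the parameter $\tau$ in its proof (Lemma 5.3 there) must be positive, which forces $\zeta<1/3$. Our proof covers every $\zeta$ for which $\gamma$ is real and at most $1/2$. Some restriction is necessary. For $\zeta=0.99$ and $L=11.82$ the formula gives $\gamma>0.65$. One extra unconstrained variable gives any $k$-CNF formula this value of $L$, so the unrestricted statement would reach the hard range of~\cite{BGGGS19}.
\end{remark}

\subsection{Uniform Distributions and Markings}

For uniform distributions, \cite[Corollary 5.18]{HSW21} assumes $p^{0.175}\Delta\le10^{-7}$. This again implies $p^{1/2}\Delta\le1/3$.

The sampler of \cite[Theorem 4.1]{HSW21} is given a set of marked variables. Its hypotheses include $\e\alpha\Delta\le1$ and $\e\Delta^2\rho\le1/32$. Here $\alpha$ and $\rho$ bound, for every $C$, the factors of $p_C$ that come from unmarked and from marked variables, respectively. Thus $p\le\alpha\rho\le1/(32\e^2\Delta^3)$, and Algorithm~\ref{alg:main} gives the same guarantees without using the marking.

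\subsection{Hypergraph Coloring}

\begin{corollary}
Let $H$ be a $k$-uniform hypergraph on $n$ vertices, in which every edge intersects at most $\Delta_H$ edges, itself included. If $\Delta_H\le Q^{k/2-1}/3$, then a uniform $Q$-coloring of $H$ with no monochromatic edge can be sampled perfectly in expected time $O(kQ^2\Delta_Hn)$.
\end{corollary}
\begin{proof}
Use one atomic constraint for each pair of an edge and a color. Then $p=Q^{-k}$ and $\Delta\le Q\Delta_H$, so $9p\Delta^2\le1$.
\end{proof}

This contains the range $\Delta_H\le(Q^{1/3}/4)^k/(40kQ\log_2Q)$ obtained in the proof of \cite[Theorem 5.14]{HSW21}.

\begin{thebibliography}{LWY{$^+$}26}
\small

\bibitem[Ach26]{Ach26}
D.~Achlioptas.
A sampling Lov\'asz Local Lemma.
arXiv:2609.18712, 2026.

\bibitem[Alo91]{Alo91}
N.~Alon.
A parallel algorithmic version of the local lemma.
\emph{Random Structures \& Algorithms}, 2(4), 1991.

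\bibitem[BGG{$^+$}19]{BGGGS19}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, H.~Guo, and D.~\v{S}tefankovi\v{c}.
Approximation via correlation decay when strong spatial mixing fails.
\emph{SIAM Journal on Computing}, 48(2), 2019.

\bibitem[EL75]{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, 1975.

\bibitem[FGYZ21]{FGYZ21}
W.~Feng, H.~Guo, Y.~Yin, and C.~Zhang.
Fast sampling and counting $k$-SAT solutions in the local lemma regime.
\emph{Journal of the ACM}, 68(6), 2021.

\bibitem[FH00]{FH00}
J.~A. Fill and M.~Huber.
The randomness recycler: a new technique for perfect sampling.
In \emph{FOCS}, 2000. arXiv:math/0009242.

\bibitem[FHY21]{FHY21}
W.~Feng, K.~He, and Y.~Yin.
Sampling constraint satisfaction solutions in the local lemma regime.
In \emph{STOC}, 2021.

\bibitem[GJL19]{GJL19}
H.~Guo, M.~Jerrum, and J.~Liu.
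Uniform sampling through the Lov\'asz local lemma.
\emph{Journal of the ACM}, 66(3), 2019.

\bibitem[HSW21]{HSW21}
K.~He, X.~Sun, and K.~Wu.
Perfect sampling for (atomic) Lov\'asz local lemma.
arXiv:2107.03932, 2021.

\bibitem[Hub17]{Hub17}
M.~Huber.
The fundamental theorem of perfect simulation.
Preprint, 2017.

\bibitem[HWY22]{HWY22}
K.~He, C.~Wang, and Y.~Yin.
Sampling Lov\'asz local lemma for general constraint satisfaction solutions in near-linear time.
In \emph{FOCS}, 2022. arXiv:2204.01520.

\bibitem[JMP26]{JMP26}
V.~Jain, C.~Mizgerd, and H.~T. Pham.
A general counting and sampling Lov\'asz local lemma.
arXiv:2609.23671, 2026.

\bibitem[JPV21]{JPV21}
V.~Jain, H.~T. Pham, and T.-D. Vuong.
On the sampling Lov\'asz Local Lemma for atomic constraint satisfaction problems.
arXiv:2102.08342, 2021.

\bibitem[LWY{$^+$}26]{LWYZZ26}
H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang, and C.~Zhou.
A counting and sampling Lov\'asz Local Lemma.
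arXiv:2608.08616, version 3, 2026.

\bibitem[Moi19]{Moi19}
A.~Moitra.
Approximate counting, the Lov\'asz local lemma, and inference in graphical models.
\emph{Journal of the ACM}, 66(2), 2019.

\bibitem[MT10]{MT10}
R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz local lemma.
\emph{Journal of the ACM}, 57(2), 2010.

\bibitem[WY24]{WY24}
C.~Wang and Y.~Yin.
A sampling Lov\'asz local lemma for large domain sizes.
In \emph{FOCS}, 2024.

\end{thebibliography}

\end{document}
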